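# Discretizations of Nonlinear Expanding Maps Beyond the Ehrenfest Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an expanding map of the circle is iterated on a grid of $N$ points, the computed orbit follows the true one for a time of order $\log N$. Lanford asked whether its statistics remain correct afterwards. We show that, for most initial points, they do up to time $\log N\,(\log\log N)^\gamma$, along all grids, for every real-analytic expanding map that is not analytically conjugate to a linear one. For Lanford's own example $2x+x(1-x)/2$ we reach the time $\gamma\log N\log\log N$. No randomness is put into the map, the grid or the rounding. The proof rests on an inequality, which can be iterated, for the entropy destroyed by the discretization in $\varepsilon\log N$ steps.

## 1. Introduction

We study the statistics of orbits computed with a fixed number of digits. Let $f$ be an expanding map ($f'>1$) of the circle $\mathbf S^1=\mathbf R/\mathbf Z$, of degree $d\ge2$. Let $\mu$ be its SRB measure, the unique absolutely continuous invariant probability. Write $E_N=\frac1N\mathbf Z/\mathbf Z$, let $\mathrm{Leb}_N$ be the uniform probability on $E_N$, and let $P_N$ send each point to a nearest point of $E_N$.

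**Definition 1.** The *discretization* of order $N$ of $f$ is the map $f_N=P_N\circ f:E_N\to E_N$.

Roundoff errors grow exponentially, so the orbits of a point under $f$ and $f_N$ part after a time of order $\log N$. By analogy with semiclassical analysis we call it the *Ehrenfest time*. Before that time $f_N$ inherits the statistics of $f$: one has $(f_N^k)_*\mathrm{Leb}_N\to\mu$ when $k\to\infty$ with $k\le c\log N$ [7, Chapter 12]. Afterwards a computed orbit is still shadowed by a true orbit, but not necessarily by a typical one. For $f(x)=2x$ and $N=2^n$, every computed orbit sits at $0$ from time $n$ on.

Lanford [13] asked whether, resonances of this kind aside, the statistics are correct in the regime $\log N\ll k\ll\sqrt N$. He experimented with the map $2x+x(1-x)/2$. The obstacle is that $f_N$ is far from injective.

**Theorem 2** (Guihéneuf [8]; see also Flockermann [3] and Vladimirov [17]). *For a generic $C^r$ expanding map of the circle,*
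$$\lim_{k\to\infty}\limsup_{N\to\infty}\frac{\operatorname{Card}f_N^k(E_N)}{N}=0 .$$

So the mass concentrates on a vanishing fraction of the grid, and one has to show that this fraction is not biased. Simulations show that the merging of orbits does affect the statistics [1, 9]. The rigorous analysis in [3, 8, 9, 17] concerns a fixed time $k$, with $N\to\infty$. Góra and Boyarsky [6] obtain convergence to $\mu$ if $f_N$ has orbit segments of cardinality proportional to $N$, which Theorem 2 rules out generically.

Our main result enters Lanford's regime. Let $\operatorname{dist}$ be the Wasserstein distance.

**Theorem A.** *Let $f$ be either*

1. *a real-analytic expanding map of the circle that is not analytically conjugate to $x\mapsto dx$;*
2. *a map $x\mapsto dx+\alpha x(1-x) \bmod 1$, $x\in[0,1)$, with $0<|\alpha|<d-1$;*
3. *a Baire generic $C^\infty$ expanding map of the circle.*

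*Then there is a sequence $T_N$ with $T_N/\log N\to\infty$ such that, whenever $k=k_N\to\infty$ and $k_N\le T_N$,*
$$\frac1N\sum_{x\in E_N}\operatorname{dist}\Big(\frac1k\sum_{j<k}\delta_{f_N^j(x)},\,\mu\Big)\longrightarrow0
\qquad\text{and}\qquad
\frac1k\sum_{j<k}\operatorname{dist}\big((f_N^j)_*\mathrm{Leb}_N,\,\mu\big)\longrightarrow0 .$$
*For some $\gamma=\gamma(f)>0$, one can take $T_N=\log N\,(\log\log N)^\gamma$ in case 1 and $T_N=\gamma\log N\log\log N$ in case 2.*

The limits are taken along all integers $N$. The hypothesis of case 1 holds as soon as $f'(p)\ne d$ at a fixed point $p$, for instance for $2x+\alpha\sin2\pi x$ with $0<|\alpha|<1/2\pi$. Case 2 contains Lanford's map. To our knowledge, no result valid for times $k\gg\log N$ was known for any specified nonlinear expanding map.

Theorem A does not settle Lanford's question in full. The time $T_N$ is far from $\sqrt N$, and the second limit concerns most times $j$ rather than all of them.

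We measure the information lost by $f_N$ through the Shannon entropy $H$.

**Definition 3.** The *entropy defect* of a probability $\nu$ on $E_N$ is $\Delta(\nu)=\log N-H(\nu)$.

**Theorem B.** *Let $f$ be as in Theorem A. There are $\varepsilon,C>0$ and a sequence $\eta_N\to0$ such that, for $N$ large and $s=\lfloor\varepsilon\log N\rfloor$, every probability $\nu$ on $E_N$ satisfies*
$$\Delta\big((f_N^s)_*\nu\big)\le C\,\Delta(\nu)+\eta_N\log N .$$
*For some $\gamma>0$, one can take $\eta_N=\exp(-(\log\log N)^\gamma)$ in case 1 and $\eta_N=(\log N)^{-\gamma}$ in case 2.*

This is a statement about times shorter than the Ehrenfest time. But it holds for every $\nu$, so it can be applied about $\log(1/\eta_N)$ times in a row before the defect becomes comparable to $\log N$. A defect $o(\log N)$ forces correct statistics, by an entropy version of the idea of [6]. It also gives $\operatorname{Card}f_N^{T_N}(E_N)=N^{1-o(1)}$, which complements Theorem 2.

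To prove Theorem B we count pairs of orbits that merge within $s$ steps. As in [3, 8, 17], we linearize $f$ on mesoscopic intervals and reduce the count to the equidistribution of a translation of a torus. Here the torus has dimension comparable to $\log N$. We must lose only a factor $e^{o(s)}$ in the count, and $\varepsilon$ must not shrink as this accuracy improves. The following linear statement makes this possible.

**Definition 4.** A sequence of integers $(a_i)$ is *$(K,L)$-tame* if $\prod_{i\in U}(1+|a_i|)\le K^{\operatorname{Card}U+L}$ for every finite interval $U$ of indices.

**Theorem C.** *For every $\Lambda\ge1$ there is $K=K(\Lambda)$ with the following property. Let $m,L\ge1$, and let $M$ be an invertible lower bidiagonal $m\times m$ matrix with entries bounded by $\Lambda$. There is a trigonometric polynomial $g\ge0$ on $\mathbf R^m/\mathbf Z^m$, with $(K,L)$-tame frequencies, such that $g(\xi)\ge1$ whenever $\|M\xi\|_\infty\le1/2$, and*
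$$\int g\le\frac{2\exp(m2^{-L})}{|\det M|}.$$

The point is that $K$ does not depend on $L$. The proof combines the Beurling–Selberg functions [16] with a hyperbolic cross truncation in the style of Smolyak [14].

It remains to exclude resonances, for which [8] uses genericity and Thom's transversality theorem. For a given map we use instead the linearizing coordinates of the inverse branches. We sort the resonances by their order of vanishing, in the spirit of Sprindžuk [15] and Hochman [11]. In case 1 we also use a transversality theorem of Gao and Shen [4].

Section 2 proves Theorem C. Section 3 proves the entropy inequality under two nonresonance conditions, and Section 4 deduces Theorem A from Theorem B. Sections 5 to 8 verify the two conditions.

We end this introduction with some open questions.

- Can one reach the time $(\log N)^{1+c}$ for a given map? Iterating an inequality like that of Theorem B stops at $\log N\log\log N$, even with a bounded error term.
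- Does Theorem A hold for non-affine maps that are analytically conjugate to $x\mapsto dx$?
- Does it extend to conservative Anosov diffeomorphisms?

## 2. Discretizations of sequences of linear maps

A backward orbit of the rounded linear maps $x\mapsto\lambda_ix$ is an integer vector with $|\lambda_ix_i-x_{i-1}|\le1/2$ for all $i$. It is thus an integer point of a parallelepiped defined by a bidiagonal matrix. We first treat the cube. Let $W=[-\frac12,\frac12]$.

**Lemma 5.** *For every $m\ge1$ there is a continuous integrable function $G_m\ge\mathbf 1_{W^m}$ on $\mathbf R^m$ such that $\int G_m\le1+2^{-m}$ and $\widehat G_m$ is supported in $\{b:\prod_i(1+|b_i|)\le2^{17m}\}$.*

*Proof.* For $k\ge0$ there are continuous integrable functions $S_k^-\le\mathbf 1_W\le S_k^+$ with spectrum in $[-2^k,2^k]$ and $\int S_k^\pm=1\pm2^{-k}$ [16]. Put $D_k=S_k^+-S_k^-$ and
$$r_0=S_0^+,\quad \rho_0=S_0^++D_0,\qquad r_k=S_k^+-S_{k-1}^+,\quad\rho_k=D_k+D_{k-1}\quad(k\ge1).$$
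Then $r_k$ and $\rho_k$ have spectrum in $[-2^k,2^k]$, and
$$|r_k|\le\rho_k,\qquad|\mathbf 1_W-S_k^+|\le\rho_k,\qquad\mathbf 1_W\le\rho_0,\qquad\textstyle\int\rho_k\le6\cdot2^{-k}.$$

Let $n=16m$. Expand the first factor of $\mathbf 1_W^{\otimes m}$ as $\sum_{k_1\le n}r_{k_1}+(\mathbf 1_W-S_n^+)$. In the term of index $k_1$, expand the second factor in the same way with $n-k_1$ in place of $n$, and so on. With $G^*=\sum_{k_1+\dots+k_m\le n}r_{k_1}\otimes\dots\otimes r_{k_m}$, we get
$$\mathbf 1_{W^m}-G^*=\sum_{j=1}^m\ \sum_{k_1+\dots+k_j=n}r_{k_1}\otimes\dots\otimes r_{k_{j-1}}\otimes(\mathbf 1_W-S^+_{k_j})\otimes\mathbf 1_W^{\otimes(m-j)} .$$
Hence
$$|\mathbf 1_{W^m}-G^*|\le E:=m\sum_{k_1+\dots+k_m=n}\rho_{k_1}\otimes\dots\otimes\rho_{k_m}.$$
The last sum has at most $2^{n/2}(\sum_k2^{-k/2})^m\le2^{n/2}4^m$ terms, so $\int E\le m\,24^m2^{-n/2}\le4^{-m}$.

Take $G_m=G^*+E$. It lies between $\mathbf 1_{W^m}$ and $\mathbf 1_{W^m}+2E$. On the spectrum of each of its terms, $\prod(1+|b_i|)\le2^{n+m}$. ∎

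*Proof of Theorem C.* Cut $\{1,\dots,m\}$ into consecutive blocks of length $L$, the last one possibly shorter. Let $G$ be the tensor product of the functions given by Lemma 5 for these blocks. Then $G\ge\mathbf 1_{W^m}$ and $\int G\le2\exp(m2^{-L})$.

The periodization of $G\circ M$ has Fourier coefficients $\widehat G(b)/|\det M|$, where $a={}^tMb\in\mathbf Z^m$ is the frequency. So it is almost everywhere equal to a trigonometric polynomial $g$. As $G$ is nonnegative and continuous, $g\ge G\circ M$ everywhere.

Finally $1+|a_i|\le\Lambda(1+|b_i|)(1+|b_{i+1}|)$, with $b_{m+1}=0$. The blocks that meet $U\cup(U+1)$ have total length at most $\operatorname{Card}U+2L$. So $K=2^{68}\Lambda$ works. ∎

Since $\sum_{a\in\mathbf Z}(1+|a|)^{-2}<3$, we also have
$$\operatorname{Card}\{a\in\mathbf Z^m:\ a\text{ is }(K,L)\text{-tame}\}\le3^mK^{2(m+L)}.\tag{1}$$

## 3. A local-global estimate for the loss of entropy

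From now on $C$ and $c$ denote positive constants that may change from line to line. They may depend on $f$, but not on $N$, on the parameters $L$ and $R$, or on the words under consideration.

### 3.1. Inverse branches and two nonresonance conditions

We treat the three cases of Theorem A together. Call $f$ *admissible* if $f=F\bmod1$ on $[p,p+1)$, where

- $F$ is $C^\infty$ near $I=[p,p+1]$, with $F'>1$, $F(p)=p$ and $F(p+1)=p+d$;
- either $F$ is the lift of a $C^\infty$ map of the circle, or $p=0$.

Fix a slightly larger concentric interval $J$ and constants with $1<1/\kappa\le F'\le\Lambda$ on $J$. *Tame* will mean $(K(\Lambda),L)$-tame.

The inverse branches $h_j(y)=F^{-1}(y+j)$, $0\le j<d$, map $I$ into $I$ and $J$ into $J$. Words have letters in $\{0,\dots,d-1\}$, and $\sigma$ is the shift. For a finite or infinite word $w$, put $h_w^i=h_{w_i}\circ\dots\circ h_{w_1}$ and $h_w^0=\mathrm{id}$. If $w$ has length $n$, put
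$$h_w=h_w^n,\qquad I_w=h_w(I),\qquad\lambda_w=\max_Jh_w' .$$
The *cylinders* $I_w$ of generation $n$ tile $I$ and have length at least $\Lambda^{-n}$. By bounded distortion, $\sum_{|w|=n}\lambda_w\le C$ and $|h_w^{(k)}|\le C_k\lambda_w$ for $k\ge1$.

An infinite word $\omega$ has a *linearizing coordinate*
$$\psi_\omega(y)=\lim_{n\to\infty}\frac{h_\omega^n(y)-h_\omega^n(p)}{(h_\omega^n)'(p)} .$$
The convergence holds in $C^\infty(J)$, uniformly in $\omega$ and locally uniformly in $F$, and $1/C\le\psi_\omega'\le C$. Moreover $\psi_{\sigma^i\omega}\circ h_\omega^i=\ell_i\psi_\omega+\text{const}$, where $\Lambda^{-i}/C\le\ell_i\le C\kappa^i$. So the derivation $\partial_\omega=d/d\psi_\omega$ satisfies
$$\partial_\omega^k(\varphi\circ h_\omega^i)=\ell_i^k\,(\partial^k_{\sigma^i\omega}\varphi)\circ h_\omega^i .\tag{2}$$

Let $\mathcal M_L$ be the set of finitely supported tame sequences $(a_i)_{i\ge0}$ with $a_0\neq0$. For $a\in\mathcal M_L$, put
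$$\Phi_{\omega,a}=\sum_{i\ge0}a_ih_\omega^i .$$
As $|a_i|\le K^{L+1}$, we have $|\partial_\omega^k\Phi_{\omega,a}|\le C_kK^L$ for $k\ge1$. For a polynomial $Q$, let $\|Q\|$ be the largest modulus of a coefficient.

**Definition 6.** The map $f$ is *separated of order $q$* if there are $V\ge q$ and $c_0>0$ such that the following holds. Let $\omega_1\ne\tilde\omega_1$ and $y\in I$, and let $Q,\tilde Q$ be real polynomials of degree at most $q$ without constant term. Then the function $\Psi=Q(\psi_\omega-\psi_\omega(y))+\tilde Q(\psi_{\tilde\omega}-\psi_{\tilde\omega}(y))$ satisfies
$$\max_{1\le k\le V}|\Psi^{(k)}(y)|\ge c_0\big(\|Q\|+\|\tilde Q\|\big).$$

**Definition 7.** Let $1\le L\le R$ be integers. The map $f$ is *$(q,L,R)$-nonresonant* if for every infinite word $\omega$ there is a set $\mathcal B(\omega)$ of finite words such that:

- their lengths lie in $[L,R]$, and for each $n$ at most $\kappa^{-n/2}$ of them have length $n$;
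- if $\beta$ has length $R$ and no suffix in $\mathcal B(\omega)$, then $\max_{1\le k\le q}|\partial_\omega^k\Phi_{\omega,a}(u)|\ge e^{-R}$ for all $u\in I_\beta$ and $a\in\mathcal M_L$.

This property persists when $L$ is decreased.

**Theorem 8.** *Let $f$ be admissible and separated of order $q$. There are $\varepsilon,C,N_0>0$ and $\theta<1$ with the following property. If $f$ is $(q,L,R)$-nonresonant, $N\ge N_0$ and $s=\lfloor\varepsilon\log N\rfloor$, then every probability $\nu$ on $E_N$ satisfies*
$$\Delta\big((f_N^s)_*\nu\big)\le C\big(\Delta(\nu)+s\theta^L+R+\log s\big).$$

The rest of the section proves this theorem. Since $\Delta\le\log N$, we may assume $R\le s$. The constants that appear before Section 3.4 do not depend on $\varepsilon$.

### 3.2. Backward orbits and bad levels

A word $w$ of length $j$ is *realized* at $y\in J\cap\frac1N\mathbf Z$ if there are points $x_0=y,x_1,\dots,x_j$ of $J\cap\frac1N\mathbf Z$ with
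$$|F(x_i)-w_i-x_{i-1}|\le\frac1{2N}\qquad(1\le i\le j).\tag{3}$$
These points are unique because $F'>1$. By induction,
$$|x_i-h_w^i(y)|\le C/N.\tag{4}$$

To each $x\in E_N$ we attach a word $w(x)$ of length $s$, realized by points $x_i\equiv f_N^{s-i}(x)\pmod1$ with $x_0\in[p,p+1)$.

- If $F$ is a lift, choose each representative $x_i$ in turn so that the integer $w_i$ in (3) lies in $[0,d)$. By (4), $x_i\in J$ for large $N$.
- If $p=0$, take all representatives in $[0,1)$. Then $0\le F(x_i)<d-1/N$, so again $w_i\in[0,d)$.

By (4), at most $N|I_w|+C$ points $x$ have $w(x)=w$. This is at most $CN\lambda_w$ if $\varepsilon\log\Lambda\le1$.

Complete each finite word $w$ by zeros into an infinite word $\omega$. A level $i\in\{1,\dots,|w|\}$ is *bad* if $(w_1,\dots,w_i)$ has a suffix in $\mathcal B(\sigma^i\omega)$. Let $b(w)$ be the number of bad levels. Deleting initial letters of $w$ does not increase $b(w)$.

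**Lemma 9.** *With $c_1=|\log\kappa|/4$, we have $\sum_{|w|=s}\lambda_we^{c_1b(w)}\le C\exp(Cs\kappa^{L/4})$.*

*Proof.* Take the largest bad level $i$ of $w$ and a suffix, of length $n$, that makes it bad. Record the interval $(i-n,i]$, and repeat among the levels $\le i-n$. This gives a family of disjoint intervals, of lengths at least $L$, which covers the bad levels.

Fix such a family. It cuts $w$ into pieces, and $\lambda_w$ is at most the product of the $\lambda$'s of the pieces. Sum over the pieces one at a time, starting from the beginning of the word. Once the later letters are fixed, an interval of length $n$ contributes at most $\kappa^{-n/2}\kappa^n$. A gap between intervals contributes at most $C$.

Including the weight $e^{c_1b(w)}$, the family contributes at most $C\prod C\kappa^{n/4}$, the product being over its intervals. Each level is the right end of at most one interval. So the sum over all families is at most $C\big(1+C\sum_{n\ge L}\kappa^{n/4}\big)^s$. ∎

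### 3.3. Counting merging orbits

Let $i_0=C_1R$, where $C_1\ge1$ is a large constant fixed in the next proof. A level is *good* if it exceeds $i_0$ and is not bad. In this subsection $w$ and $\tilde w$ are words of the same length $j\le s$ with $w_1\ne\tilde w_1$.

**Lemma 10.** *Let $a,\tilde a\in\mathbf Z^j$ be tame, not both zero, and supported on the good levels of $w$ and $\tilde w$ respectively. Put*
$$\Psi=\sum_ia_ih_w^i+\sum_i\tilde a_ih_{\tilde w}^i .$$
*Then $|\Psi^{(k)}|\le1/2$ on $I$ for $1\le k\le V+1$, and for every $\delta>0$*
$$\mathrm{Leb}\{y\in I:|\Psi'(y)|\le\delta\}\le e^{Cs}\delta^{1/V}.$$

*Proof.* These derivatives are bounded by $CK^L\kappa^{i_0}$, which is at most $1/2$ if $C_1$ is large.

Fix $y\in I$. Suppose $a\ne0$, and let $i$ be the first index with $a_i\neq0$. Then
$$\Psi_1:=\sum_la_lh_w^l=\Phi_{\sigma^i\omega,a'}\circ h_\omega^i,\qquad a'=(a_{i+l})_{l\ge0}\in\mathcal M_L .$$
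Let $Q$ be the Taylor polynomial of order $q$ of $\Psi_1-\Psi_1(y)$ in the variable $\psi_\omega-\psi_\omega(y)$. The word $(w_{i-R+1},\dots,w_i)$ has no suffix in $\mathcal B(\sigma^i\omega)$, and its cylinder contains $h_\omega^i(y)$. So Definition 7 and (2) give
$$\|Q\|\ge\ell_i^qe^{-R}/q!\,.$$
By (2) again, the derivatives at $y$ of order at most $V$ of the Taylor remainder are bounded by $CK^L\ell_i^{q+1}$. As $\ell_i\le C\kappa^{C_1R}$ and $L\le R$, this is at most $\frac{c_0}2\|Q\|$ if $C_1$ is large.

Define $\tilde Q$ in the same way. Set $Q=0$ if $a=0$, and $\tilde Q=0$ if $\tilde a=0$. Separation now gives
$$\max_{1\le k\le V}|\Psi^{(k)}(y)|\ge\tfrac{c_0}2\big(\|Q\|+\|\tilde Q\|\big)\ge\zeta:=e^{-Cs}.$$

We may assume $\delta<\zeta/2$. Cut $I$ into $O(1/\zeta)$ intervals of length at most $\zeta$. On each of them, $|\Psi^{(k)}|\ge\zeta/2$ throughout, for some $k\le V$. If $k=1$, the interval does not meet $\{|\Psi'|\le\delta\}$. If $k\ge2$, it meets this set in measure at most $C(\delta/\zeta)^{1/(k-1)}$, by the classical sublevel set estimate [2, Section 2]. ∎

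**Proposition 11.** *There is a constant $A$ such that, if $\varepsilon$ is small and $N$ is large, the number of points $y\in\frac1N\mathbf Z$ within $C/N$ of $I$ at which both $w$ and $\tilde w$ are realized is at most*
$$N\lambda_w\lambda_{\tilde w}\,e^{A(b(w)+b(\tilde w)+R+s2^{-L})}+e^{As}N^{1-1/(6V)} .$$

*Proof.* Group the points of $I\cap\frac1N\mathbf Z$ into segments of $n_0=\lceil N^{1/3}\rceil$ consecutive points. The $O(n_0)$ leftover points, including those outside $I$, go into the second term.

Call a segment with first point $y_*$ *exceptional* if $|\Psi'(y_*)|<N^{-1/6}$ for one of the functions $\Psi$ of Lemma 10. In that case $|\Psi'|\le2N^{-1/6}$ on the interval spanned by the segment. By (1) there are at most $e^{Cs}$ functions $\Psi$. So the exceptional segments contain at most $e^{Cs}N^{1-1/(6V)}$ points in all.

Consider a nonexceptional segment, and put $z_i=h_w^i(y_*)$ and $v_i=(h_w^i)'(y_*)$. Suppose that $w$ is realized at $y_*+n/N$, with $0\le n<n_0$, and set
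$$\xi_i=N(x_i-z_i)-nv_i .$$
By (4) and Taylor's formula, $|\xi_i|\le C_0$ for a constant $C_0\ge1$. Since $F'(z_i)v_i=v_{i-1}$, inequality (3) gives
$$|F'(z_i)\xi_i-\xi_{i-1}|\le\tfrac12+CN^{-1/3}\le\tfrac12(1+1/s).$$

Define a bidiagonal matrix $M$, indexed by the good levels of $w$, by
$$(M\xi)_i=\begin{cases}\dfrac{F'(z_i)\xi_i-\xi_{i-1}}{1+1/s}&\text{if }i-1\text{ is good},\\[2mm] \dfrac{\xi_i}{2C_0}&\text{otherwise}.\end{cases}$$
Let $g$ be given by Theorem C, or $g=1$ if there is no good level. We view $g$ as a function on $\mathbf R^j/\mathbf Z^j$; its frequencies remain tame. We have $\|M\xi\|_\infty\le1/2$ and $-\xi\equiv Nz+nv\pmod{\mathbf Z^j}$, so $g(Nz+nv)\ge1$.

At most $b(w)+i_0$ levels are not good, so at most $b(w)+i_0+1$ rows are of the second kind. As $\prod_iF'(z_i)^{-1}\le\lambda_w$, we obtain
$$\widehat g(0)\le\lambda_w\,e^{C(b(w)+R+s2^{-L})}.$$

Define $\tilde g,\tilde z,\tilde v$ in the same way for $\tilde w$. The number of points of the segment at which both words are realized is at most
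$$\sum_{n<n_0}g(Nz+nv)\,\tilde g(N\tilde z+n\tilde v).$$
Expand in Fourier series. Since $g\ge0$, we have $|\widehat g(a)|\le\widehat g(0)$, and likewise for $\tilde g$. A nonzero frequency $(a,\tilde a)$ produces the geometric sum $\sum_ne^{2\pi in\Psi'(y_*)}$. Its modulus is at most $N^{1/6}$, because $N^{-1/6}\le|\Psi'(y_*)|\le1/2$. So the count is at most
$$\widehat g(0)\,\widehat{\tilde g}(0)\,\big(n_0+e^{Cs}N^{1/6}\big)\le2n_0\,\widehat g(0)\,\widehat{\tilde g}(0)$$
if $\varepsilon$ is small. Summing over the segments proves the proposition. ∎

### 3.4. Proof of Theorem 8

Put $\theta=\max(1/2,\kappa^{1/4})$, $\mathcal E=s\theta^L+R+\log s$ and $b(x)=b(w(x))$.

Let $x\ne\tilde x$ satisfy $f_N^s(x)=f_N^s(\tilde x)$. By uniqueness in (3), $w(x)\ne w(\tilde x)$. Delete the common prefix of these words. What remains is a pair of words with different first letters, both realized at a point $y$ within $C/N$ of $I$. The point $y$ and the two words determine $(x,\tilde x)$.

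Now sum Proposition 11 over all such pairs of words. Use $\sum_{|w|=j}\lambda_w\le C$, and take $\varepsilon$ so small that $sd^{2s}e^{As}\le N^{1/(6V)}$. This gives
$$\sum_{f_N^s(x)=f_N^s(\tilde x)}e^{-Ab(x)-Ab(\tilde x)}\le Ne^{C\mathcal E}.\tag{5}$$
Lemma 9 gives
$$\sum_{x\in E_N}e^{c_1b(x)}\le Ne^{C\mathcal E}.\tag{6}$$

Recall Gibbs' inequality: $H(Z)\le\mathbf E\,\varphi(Z)+\log\sum_ze^{-\varphi(z)}$ for a random variable $Z$ with values in a finite set and any real function $\varphi$ on that set.

Let $X$ have law $\nu$ and let $Y=f_N^s(X)$. Let $\tilde X$ be a copy of $X$ that is conditionally independent of $X$ given $Y$. Then $f_N^s(\tilde X)=Y$ and $H(X,\tilde X)=2H(X)-H(Y)$. Gibbs' inequality, applied with (6) and then with (5), gives
$$c_1\,\mathbf E\,b(X)\le\Delta(\nu)+C\mathcal E,\qquad 2H(X)-H(Y)\le2A\,\mathbf E\,b(X)+\log N+C\mathcal E .$$
Hence $\log N-H(Y)\le(2+2A/c_1)\Delta(\nu)+C\mathcal E$. ∎

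## 4. Equidistribution of computed orbits

Write $\nu_t=(f_N^t)_*\mathrm{Leb}_N$. The defect $\Delta(\nu_t)$ is nondecreasing in $t$.

**Proposition 12.** *If $f$ is admissible and $\Delta(\nu_{T_N})=o(\log N)$, then the two limits of Theorem A hold whenever $k_N\to\infty$ and $k_N\le T_N$.*

*Proof.* Let $D\in\{1,2\}$, and let $f$ and $f_N$ act coordinatewise on $(\mathbf S^1)^D$. In the coding by a full shift, $\mu^{\otimes D}$ is the Gibbs measure of a Hölder potential. Its density is bounded above and below. The large deviation theorem [12, 18] therefore gives, for continuous $\varphi$ and $\eta>0$, constants $C,c$ such that
$$\mathrm{Leb}\Big\{z:\Big|\frac1n\sum_{j<n}\varphi(f^jz)-\int\varphi\,d\mu^{\otimes D}\Big|>\eta\Big\}\le Ce^{-cn}.$$

Let $n_N=\lfloor\log N/(2\log\Lambda)\rfloor$. Up to time $n_N$, the $f_N$-orbit of a grid point stays $CN^{-1/2}$-close to the $f$-orbit of every point of its cell. Let $B_n\subset E_N^D$ be the set of points whose average of $\varphi$ along $n$ steps of $f_N$ deviates from $\int\varphi\,d\mu^{\otimes D}$ by more than $2\eta$. For $N$ large and $n\le n_N$, the set $B_n$ has proportion at most $Ce^{-cn}$.

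If $k\le n_N$, we use this bound directly. Otherwise we cut $[0,k)$ into blocks of lengths $n\in[\lfloor n_N/2\rfloor,n_N]$. For a block starting at time $t$, the relative entropy inequality gives
$$\nu_t^{\otimes D}(B_n)\le\frac{D\,\Delta(\nu_t)+\log2}{cn-\log C},$$
which tends to $0$ uniformly in $t\le T_N$. In both cases,
$$\frac1k\sum_{j<k}\varphi\circ f_N^j\longrightarrow\int\varphi\,d\mu^{\otimes D}\qquad\text{in }L^1(\mathrm{Leb}_N^{\otimes D}).$$

For $D=1$ this is the first limit. For $D=2$, take $\varphi=\varphi_0\otimes\varphi_0$ with $\int\varphi_0\,d\mu=0$. We get $\frac1k\sum_{j<k}(\int\varphi_0\,d\nu_j)^2\to0$, which gives the second limit. ∎

*Proof of Theorem A, assuming Theorem B.* We may take $C\ge1$. Since $\Delta(\nu_0)=0$, induction gives
$$\Delta(\nu_{js})\le(2C)^j\eta_N\log N .$$
This is at most $\sqrt{\eta_N}\log N$ as long as $j\le\log(1/\eta_N)/(2\log2C)$. So Proposition 12 applies with $T_N=\lfloor c\log N\log(1/\eta_N)\rfloor$. The stated values of $T_N$ follow after decreasing $\gamma$. ∎

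## 5. Nonresonance for analytic branches

In this section $f$ is admissible and $F$ is analytic near $I$. The branches $h_j$ then contract a complex neighbourhood of $I$, on which the $\psi_\omega$ are holomorphic and uniformly bounded. Cauchy's estimates and (2) give, on $I$,
$$|\partial_\omega^kh_\omega^i|\le C^kk!\,\kappa^{ik}\qquad(k\ge1).\tag{7}$$

An *algebraic relation* is an identity $Q\circ\psi_\omega=\tilde Q\circ\psi_{\tilde\omega}$ with $\omega_1\ne\tilde\omega_1$ and $Q,\tilde Q$ nonconstant real polynomials.

**Lemma 13.** *If there is no algebraic relation, then $f$ is separated of every order.*

*Proof.* The data of Definition 6 with $\|Q\|+\|\tilde Q\|=1$ form a compact set. For each datum, $\Psi$ is analytic and nonconstant, so one of its derivatives at $y$ is nonzero. That derivative stays away from $0$ for nearby data. Take a finite subcover. ∎

For nonresonance, the starting point will be a bound of the form
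$$\max_{1\le k\le\Theta}|\partial_\omega^k\Phi_{\omega,a}(u)|\ge e^{-\Theta}\qquad\text{for all }\omega,\ a\in\mathcal M_L,\ u\in I .\tag{8}$$
Here the number $\Theta$ of derivatives grows with $L$. The next proposition replaces it by a fixed number, outside few cylinders. This is what keeps $\varepsilon$ independent of $L$.

**Proposition 14.** *There is $q$, depending only on $\kappa$ and $\Lambda$, such that if (8) holds for a large enough integer $\Theta\ge L$, then $f$ is $(q,L,\Theta^{q+4})$-nonresonant.*

*Proof.* The integer $q$ is chosen at the end. For $q\le k\le\Theta$, put
$$r_k=\Theta^3(\Theta/k)^q,\qquad\epsilon_k=e^{-r_k}.$$
Then $r_k/k\ge\Theta^2$ and $r_k-r_{k+1}\ge qr_k/(4k)$.

Fix $\omega$ and write $\partial=\partial_\omega$. For $q\le k<\Theta$, let $Z_k$ be the set of $u\in I$ such that, for some $a\in\mathcal M_L$,
$$|\partial^k\Phi_{\omega,a}(u)|<\epsilon_k\qquad\text{and}\qquad|\partial^{k+1}\Phi_{\omega,a}(u)|\ge\epsilon_{k+1}.$$
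If $u$ lies in no $Z_k$, then $\max_{1\le k\le q}|\partial^k\Phi_{\omega,a}(u)|\ge\epsilon_q$ for every $a$. Otherwise, by induction on $k$, all derivatives of order at most $\Theta$ would be smaller than $e^{-\Theta}$, against (8). So it suffices to cover each $Z_k$ by few cylinders.

Let $m=\lceil2r_k/(k|\log\kappa|)\rceil$. By (7), replacing $a_i$ by $0$ for $i\ge m$ changes $\partial^k\Phi_{\omega,a}$ and $\partial^{k+1}\Phi_{\omega,a}$ by at most
$$e^{C\Theta\log\Theta}\,e^{-2r_k}\le\epsilon_k/2 .$$
By (1), there are at most $e^{C_2r_k/k}$ truncated sequences, where $C_2$ depends only on $\kappa$ and $\Lambda$.

Fix one truncated sequence $a^*$, and view $\partial^k\Phi_{\omega,a^*}$ as a function of $t=\psi_\omega(u)$. By (7) and Taylor's formula, on each of $O(1)$ subintervals it is $\epsilon_k/2$-close in $C^1$ to a real polynomial $\pi$ of degree $O(r_k)$. At the corresponding points of $Z_k$ we have
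$$|\pi|\le2\epsilon_k,\qquad|\pi'|\ge\epsilon_{k+1}/2 .$$
The second inequality defines $O(r_k)$ intervals, on each of which $\pi$ is monotone. So the two inequalities together define $O(r_k)$ intervals of length at most $8\epsilon_k/\epsilon_{k+1}$.

In the variable $u$, these intervals have length at most
$$Ce^{-qr_k/(4k)}\le\Lambda^{-n_k},\qquad n_k=\Big\lfloor\frac{qr_k}{5k\log\Lambda}\Big\rfloor .$$
Each of them meets at most three cylinders of generation $n_k$. Put in $\mathcal B(\omega)$ all the words of length $n_k$ whose cylinder meets $Z_k$. For large $\Theta$, their number is at most
$$Cr_ke^{C_2r_k/k}\le\Theta^{-1}e^{(C_2+1)r_k/k}\le\Theta^{-1}\kappa^{-n_k/2},$$
provided that $q\ge12(C_2+1)\log\Lambda/|\log\kappa|$. We fix such a $q$.

There are fewer than $\Theta$ values of $k$, so $\mathcal B(\omega)$ has at most $\kappa^{-n/2}$ words of each length $n$. Also $L\le n_k\le\Theta^{q+4}$ and $r_q\le\Theta^{q+4}$. Finally, a cylinder is contained in the cylinders of its suffixes. So if a word of length $\Theta^{q+4}$ has no suffix in $\mathcal B(\omega)$, its cylinder avoids every $Z_k$. ∎

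Two more tools will be used to prove (8). Let $\phi_{\omega,u}$ be the local inverse of $(\psi_\omega-\psi_\omega(u))/\psi_\omega'(u)$ near $u$. It is holomorphic and bounded on a disc around $0$, uniformly in $\omega$ and $u\in I$. It satisfies
$$h_\omega^i\circ\phi_{\omega,u}(t)=\phi_{\sigma^i\omega,\,h_\omega^i(u)}\big((h_\omega^i)'(u)\,t\big).\tag{9}$$
The $k$-th derivative of $\Phi_{\omega,a}\circ\phi_{\omega,u}$ at $0$ is $\psi_\omega'(u)^k\,\partial_\omega^k\Phi_{\omega,a}(u)$.

Next, let $X\ge1$, and let $\varphi$ be holomorphic on $|t|\le2r$, with $\varphi(0)=0$ and $|\varphi|\le e^X$. If $\max_{|t|\le r}|\varphi|\ge e^{-X}$, then
$$\frac{|\varphi^{(k)}(0)|\,r^k}{k!}\ge\frac{e^{-X}}{10X}\qquad\text{for some }1\le k\le5X.\tag{10}$$
Indeed, by Cauchy's estimates the terms of higher order contribute at most $e^{-X}/2$ on $|t|\le r$.

## 6. Analytic expanding maps of the circle

Let $f$ be as in case 1. The functions $h_\omega^i$ and $\psi_\omega$ are now holomorphic on a fixed strip around $\mathbf R$. Identify $\omega$ with the $d$-adic integer $\sum_i\omega_id^{i-1}$. For $m\in\mathbf Z$, the difference $h_\omega^i(y+m)-h^i_{\omega+m}(y)$ is a constant integer.

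In particular $(h_\omega^i)'$ is $d^i$-periodic. So $n_\omega=\psi_\omega''/\psi_\omega'$ is a uniform limit of periodic functions of mean zero. Unless it vanishes identically, such a limit takes values $\ge c$ and values $\le-c$ in every interval of some fixed length. The same applies to $n_{\tilde\omega}-n_\omega$.

**Lemma 15.** *There is no algebraic relation.*

*Proof.* A relation would hold on all of $\mathbf R$, and $\chi=\psi_{\tilde\omega}\circ\psi_\omega^{-1}$ would be algebraic. So $\chi''$ would vanish identically or have finitely many zeros. Now
$$n_{\tilde\omega}-n_\omega=\psi_\omega'\cdot(\chi''/\chi')\circ\psi_\omega .$$
By the remark above, $n_{\tilde\omega}=n_\omega$, hence $\log\psi'_{\tilde\omega}=\log\psi'_\omega$.

Gao and Shen [4, Theorem 1.1] prove the following for an analytic expanding circle map and an analytic function $\varphi$ on the circle: if the series $\sum_{i\ge1}\big(\varphi\circ h_\omega^i-\varphi(h_\omega^i(p))\big)$ has the same sum for two different words $\omega$, then $\varphi$ is analytically cohomologous to a constant.

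For $\varphi=-\log f'$ this series is $\log\psi_\omega'$. So $\log f'=u\circ f-u+\text{const}$ with $u$ analytic. A diffeomorphism with derivative proportional to $e^{-u}$ then conjugates $f$ to a map with constant derivative, which is excluded. ∎

**Proposition 16.** *For large $L$, the bound (8) holds with $\Theta\le\exp(L^C)$.*

*Proof.* For $u\in\mathbf R$, write $\phi_{\omega,u}(t)=u+\sum_{k\ge1}c_k(\omega,u)t^k$. We have $c_k(\omega,u+m)=c_k(\omega+m,u)$ for $m\in\mathbf Z$. So $M_k=\sup_{\omega,u}|c_k(\omega,u)|$ is attained with $u\in I$, and $M_k\le C^k$.

*Step 1: $M_k\ge k^{-C_3k}$ for $k\ge2$.* Take $\omega=0$. The function $n_0$ does not vanish identically, for otherwise $\psi_0$, and then $F$, would be affine. So on an interval $Y=[p,p+Ck]$ it has at least $k$ zeros and takes a value $\ge c$.

The $i$-th term of the series for $\log\psi_0'(y)$ is $O(\min(1,\kappa^i|y-p|))$. Hence $k^{-C}\le\psi_0'\le k^C$ on $Y$.

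Let $\phi=\psi_0^{-1}$ on $\psi_0(Y)$, an interval of length at most $k^C$. The function $\phi''=-(n_0/\psi_0'^2)\circ\phi$ has $k$ zeros there, and its modulus is at least $k^{-C}$ somewhere. Lagrange interpolation gives $\sup|\phi^{(k)}|\ge k^{-Ck}$. The claim follows, since
$$\phi^{(k)}(\psi_0(u))=k!\,c_k(0,u)\,\psi_0'(u)^{-k}.$$

*Step 2: for a suitable $k$, every word has a point near $I$ where $|c_k|\ge M_k/2$.* Let $k_1=A_1L$, with $A_1$ a large integer, and let $\varrho=k_1^{2C_3}$. Choose $k\in[1,k_1]$ maximizing $M_k\varrho^k$. For large $L$,
$$\varrho^{2k}\ge M_k\varrho^k\ge M_{k_1}\varrho^{k_1}\ge\varrho^{k_1/2},$$
so $k\ge k_1/4$. Moreover $M_j\le M_k\varrho^{k-j}$ for $j\le k$.

Let $(\omega^*,u^*)$ realize $M_k$, with $u^*\in I$. Suppose that $\omega'$ has the same first $n$ letters as $\omega^*$, and put $\lambda=(h^n_{\omega^*})'(u^*)\le\kappa^n$. By (9),
$$\phi_{\omega',u^*}=\phi_{\omega^*,u^*}\circ\chi,\qquad\chi(t)=\chi_0(\lambda t)/\lambda,$$
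where $\chi_0(t)=t+O(t^2)$ is holomorphic and uniformly bounded on a fixed disc. So the Taylor coefficients of $\chi$ are dominated by those of $t/(1-\varsigma t)$, with $\varsigma=C\kappa^n$. Therefore
$$|c_k(\omega',u^*)-c_k(\omega^*,u^*)|\le\sum_{1\le j<k}M_j\binom{k-1}{k-j}\varsigma^{k-j}\le M_k\big((1+\varsigma\varrho)^{k-1}-1\big).$$
This is at most $M_k/2$ when $\varsigma\varrho k\le1/4$, which holds for some $n=O(\log L)$.

Given any $\omega$, choose $0\le m<d^n\le L^C$ with $\omega+m\equiv\omega^*\pmod{d^n}$. Then $u_1=u^*+m$ satisfies $|c_k(\omega,u_1)|\ge M_k/2$.

*Step 3: propagation.* Let $a\in\mathcal M_L$ and $\Phi=\Phi_{\omega,a}$. By (9), the $k$-th Taylor coefficient of $\Phi\circ\phi_{\omega,u_1}$ has modulus at least
$$M_k\Big(\frac12-K^{L+1}\sum_{i\ge1}\kappa^{ik}\Big)\ge\frac{M_k}4,$$
if $A_1$ is large. Fix a small radius $\rho$. By Cauchy's estimates and Step 1,
$$\sup_{D(u_1,\rho)}|\Phi'|\ge C^{-k}M_k\ge e^{-L^2}.$$

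On the strip, $|\Phi'|\le B:=CK^L$. By the three circles theorem, if $|\Phi'|\le\delta B$ on $D(u,\rho)$ with $u$ real, then $|\Phi'|\le\sqrt\delta\,B$ on $D(u\pm\rho,\rho)$. Any $u\in I$ is joined to $u_1$ by a chain of at most $L^C$ such discs. Hence
$$\sup_{D(u,\rho)}|\Phi'|\ge\exp(-\exp L^C)\qquad\text{for all }u\in I .$$

Apply (10) to $\Phi\circ\phi_{\omega,u}-\Phi(u)$, with a fixed radius $r$ and $X=\exp(L^C)$. This is legitimate if $\rho$ was chosen small compared with $r$, and it gives (8). ∎

*Proof of Theorem B in case 1.* By Lemmas 13 and 15, $f$ is separated of every order. By Propositions 14 and 16, for large $L$ it is $(q,L,R)$-nonresonant with $R\le\exp(L^C)$. Apply Theorem 8 with $L=\lfloor(\log s)^{1/(2C)}\rfloor$. Then $R\le\exp\sqrt{\log s}$, and the error term is $O(s\theta^L)$. ∎

## 7. Lanford's map and the quadratic family

Let $F(x)=dx+\alpha x(1-x)=v-\alpha(x-x_c)^2$ and $p=0$. Fix $\omega$ and $u\in I$, and let $g_i$ be the function in (9). It is holomorphic on a disc of radius $c\kappa^{-i}$, and
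$$g_{i-1}=F(g_i)-\omega_i .$$
So all the $g_i$ are entire. They are transcendental, for otherwise $\deg g_0=2^i\deg g_i$ for all $i$.

**Lemma 17.** *There is no algebraic relation.*

*Proof.* Suppose that $Q\circ\psi_\omega=\tilde Q\circ\psi_{\tilde\omega}$. Exchanging the words if necessary, assume $\alpha(\omega_1-\tilde\omega_1)>0$. Take $u=0$, and let $\tilde g_i$ correspond to $\tilde\omega$.

Near $0$ we have $g_0=\tilde g_0\circ\chi$, where $\tilde Q\circ\chi=Q$. The function $\chi$ continues analytically along every path that avoids a certain finite set.

Since $\tilde g_0=v-\tilde\omega_1-\alpha(\tilde g_1-x_c)^2$, all solutions of $\tilde g_0=v-\tilde\omega_1$ are multiple. Hence all but finitely many solutions of $g_0=v-\tilde\omega_1$ are multiple.

The equation $F(x)-\omega_1=v-\tilde\omega_1$ has two simple nonreal roots $x_\pm$. So all but finitely many solutions of $g_1=x_+$ and of $g_1=x_-$ are multiple. All solutions of $g_1=v-\omega_2$ are multiple too, and $v-\omega_2$ is real.

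By Nevanlinna's second main theorem [10, Chapter 2], a transcendental entire function has at most two finite values whose preimages are multiple with finitely many exceptions. We have found three. ∎

**Proposition 18.** *For large $L$, the bound (8) holds with $\Theta\le e^{CL}$.*

*Proof.* Put $\tau=-\operatorname{sign}\alpha$, $u_i=h_\omega^i(u)$ and $\delta_i(t)=\tau(g_i(\tau t)-u_i)$. Then
$$\delta_{i-1}=F'(u_i)\,\delta_i+|\alpha|\,\delta_i^2 .\tag{11}$$

All Taylor coefficients of the $\delta_i$ are nonnegative. This is clear at order $1$. If it holds below order $k\ge2$, then (11) shows that the coefficient of order $k$ of $\delta_i/\delta_i'(0)$ is nonincreasing in $i$. By (9) it tends to $0$, so it is nonnegative.

Choose $r>0$ with $\delta_0(r)=Y:=K^{4L}$. Since $\delta_0(r)\ge r$, we have $r\le Y$. By (11),
$$\delta_1(r)\le\sqrt{Y/|\alpha|},\qquad\delta_{i+1}(r)\le\kappa\,\delta_i(r).$$
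So for $a\in\mathcal M_L$ and $L$ large, $\varphi=\sum_ia_i\delta_i$ satisfies
$$|\varphi(r)|\ge Y-CK^L\sqrt Y\ge1 .$$

By (9), $\delta_i(2r)\le1$ for some $i=O(\log Y)$. Then (11) gives $\delta_0(2r)\le C^{2^i}\le\exp(Y^C)$. Hence $|\varphi|\le\exp(Y^C)$ on $|t|\le2r$.

By (10), there is $k\le Y^C$ with $|\varphi^{(k)}(0)|\ge\exp(-Y^C)\,r^{-k}$. As $r\le Y$, this is at least $\exp(-Y^C)$ for a larger $C$. Up to sign, $\varphi^{(k)}(0)$ is the $k$-th derivative of $\Phi_{\omega,a}\circ\phi_{\omega,u}$ at $0$. This proves (8). ∎

*Proof of Theorem B in case 2.* By Lemmas 13 and 17, $f$ is separated of every order. By Propositions 14 and 18, for large $L$ it is $(q,L,R)$-nonresonant with $R\le e^{CL}$. Apply Theorem 8 with $L=\lfloor\log s/(2C)\rfloor$. The error term is $O(s^{1-c})$. ∎

## 8. Generic smooth expanding maps

*Proof of Theorem B in case 3.* The maps of case 1 are dense among $C^\infty$ expanding maps: approximate by a trigonometric polynomial perturbation of $x\mapsto dx$ with $f'(p)\neq d$.

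Let $f_0$ be one of them. On a small neighbourhood of $f_0$, the fixed point $p$ varies continuously, and we can use the same $\kappa$, $\Lambda$, $K$, and the same $q$ in Proposition 14. Separation of order $q$ is a lower bound on finitely many derivatives over a compact set of data. So it holds on a smaller open neighbourhood $\mathcal U$ of $f_0$.

For each $L$, let $\mathcal O_L$ be the set of $f\in\mathcal U$ that are $(q,L,R)$-nonresonant for some $R$. By Section 6 it contains the maps of case 1 in $\mathcal U$, so it is dense in $\mathcal U$.

It is also open. For $1\le k\le q$, the series $\sum_ia_i\partial_\omega^kh_\omega^i$ converges uniformly in $\omega$ and $a\in\mathcal M_L$, and locally uniformly in $f$. So the maps close to a $(q,L,R)$-nonresonant map are $(q,L,R+1)$-nonresonant, with the same sets $\mathcal B(\omega)$.

For $f\in\bigcap_L\mathcal O_L$, apply Theorem 8 with $L=L_N$ tending to infinity so slowly that $R\le\sqrt s$. The error term is $o(\log N)$. Countably many sets $\mathcal U$ cover an open dense set of expanding maps, so the conclusion holds on a residual set. ∎
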